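\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\freq}{\operatorname{freq}}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs for the subshift of the Pascal adic transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'ela and Petersen showed that the Pascal adic transformation is coded
faithfully by a two-letter subshift which has complexity asymptotic to
$n^3/6$, is directionally uniquely ergodic, and is topologically weakly
mixing. We give a short, self-contained proof of all four assertions.
Weak mixing is obtained directly from return times, with no discussion
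of eigenfunctions, and the complexity is bounded explicitly, with an
error of order $n^2$.
\end{abstract}

\maketitle

\section{Introduction}

The Pascal adic is one of the basic nonstationary examples of Vershik's
adic transformations \cite{V}; an isomorphic map of the interval had
been studied by Hajian, Ito and Kakutani \cite{HIK}. Recording the first
coordinate along its orbits produces a subshift $\Sigma$ on two letters.
The main result of M\'ela and Petersen \cite[\S4]{MP} describes this
subshift in four statements: the coding is one-to-one off a countable
set, the number of words of length $n$ is asymptotic to $n^3/6$, word
frequencies converge along every direction in Pascal's triangle, and
$\Sigma$ is topologically weakly mixing. The coding theorem has since
been extended to other diagrams \cite{Fr,FPS2}. Frick, Petersen and
Shields \cite{FPS} proved topological weak mixing for every ordering of
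the Pascal graph, following the plan of \cite{MP}.

In this paper we reprove the four statements. The method changes most for
weak mixing (Theorem~\ref{thm:wm}). The proofs in \cite{MP,FPS} rest on
the Keynes--Robertson criterion \cite{KR}, which requires ruling out
eigenfunctions that are continuous on a residual set. In \cite{MP} this
takes the ergodicity of the Bernoulli measures, a lemma on points of
continuity, an earlier theorem excluding roots of unity, and a path
constructed by means of Weyl's theorem. We keep only Weyl's theorem.
Given a word, the binomial coefficients $\binom{i+m}{m}$ are among its
return times for a suitable $m$ and all large $i$. The polynomial
$\binom{i+m}{m}-1$ vanishes at $i=0$, so by the recurrence theorem of
Furstenberg and S\'ark\"ozy it too is a return time for infinitely many
$i$. Thus every word has two consecutive return times, and weak mixing
follows. We include the one-paragraph proof of the recurrence theorem.

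The coding is inverted by reading off the lengths of two runs
(Theorem~\ref{thm:coding}). For the complexity
(Theorem~\ref{thm:complexity}) we count suffixes and prefixes, which
makes it unnecessary to decide at which level a word first appears; the
lower bound uses the ``telltale'' blocks of \cite{MP}. For the
frequencies (Theorem~\ref{thm:freq}) we start from an idea of Quas
recorded in \cite[\S4.2]{MP}, to count only the occurrences present at a
fixed level. Since frequencies add up to at most $1$, the remaining
occurrences need not be classified or even estimated. The four proofs
are independent of one another and share only the facts in
Section~\ref{sec:pascal}. Section~\ref{sec:return} is a supplement on the
return-time law of \cite[\S3]{MP}, which does not involve the subshift.

\section{The Pascal adic transformation}\label{sec:pascal}

\subsection{Paths and measures}

We identify infinite paths in the Pascal graph with points of
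$X=\{0,1\}^{\N}$. Let $X_0$ be the set of sequences that are not
eventually constant, so that $X\setminus X_0$ is countable. On $X_0$ the
\emph{Pascal adic transformation} is given by
\begin{equation}\label{eq:T}
T(0^i1^j\,10\,x)=1^j0^i\,01\,x\qquad(i,j\ge0,\ x\in X_0).
\end{equation}
The cylinders $[0^i1^j10]$ partition $X_0$, and so do the cylinders
$[1^j0^i01]$. Hence $T$ is a bijection of $X_0$. For $0<\alpha<1$ let
$\mu_\alpha$ be the Bernoulli measure in which the symbol $1$ has
probability $\alpha$. It is preserved by $T$, which on each of these
cylinders is a permutation of finitely many coordinates.

\subsection{Basic words}

The \emph{basic words} on the alphabet $\{a,b\}$ are defined by
\begin{equation}\label{eq:rec}
W(i,0)=a,\quad W(0,j)=b,\quad W(i,j)=W(i-1,j)\,W(i,j-1)\qquad(i,j\ge1).
\end{equation}
The length of $W(i,j)$ is $h(i,j)=\binom{i+j}{j}$, and we call $i+j$ its
\emph{level}. The block $B_{n,k}$ of \cite{MP} is $W(n-k,k)$. Let $\Lang$
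be the set of subwords of basic words, let $\Sigma\subset\{a,b\}^{\Z}$
consist of the sequences whose finite subwords all lie in $\Lang$, and
let $\sigma$ be the shift. We write $[w]$ for the set of points of
$\Sigma$ in which the word $w$ occurs starting at coordinate $0$.

For $i,j\ge1$, the word $W(i,j)$ is a prefix of $W(i+1,j)$ and a suffix
of $W(i,j+1)$. It follows that any finitely many words of $\Lang$ occur
together in some $W(m,m)$, and that
\begin{equation}\label{eq:square}
W(i+1,j+1)=W(i,j+1)\mid W(i+1,j)=\cdots W(i,j)\mid W(i,j)\cdots.
\end{equation}
The bar marks the \emph{cut} between the two \emph{halves} given by
\eqref{eq:rec}. This square is the symbolic form of the Kink Lemma of
\cite{MP}. Moreover $W(i,j)$ begins with $W(1,j)=b^ja$ and ends with
$W(i,1)=ba^i$, so
\begin{equation}\label{eq:valley}
W(i+1,j+1)=\cdots ba^i\mid b^ja\cdots.
\end{equation}
The remaining basic words are $a$, $b$, $b^ja$ and $ba^i$, and none of
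them contains $ab$.

\subsection{The towers}

For $i+j\ge1$, let $\Lambda(i,j)$ be the list of all words with $i$ zeros
and $j$ ones, ordered according to the last place at which they differ,
with $0<1$. It starts with $1^j0^i$ and ends with $0^i1^j$.

\begin{lemma}\label{lem:tower}
If $c'$ immediately follows $c$ in $\Lambda(i,j)$, then $T(cx)=c'x$ for
all $x\in X_0$. The first symbols of the words in $\Lambda(i,j)$ spell
$W(i,j)$ when $0$ is read as $a$ and $1$ as $b$.
\end{lemma}

\begin{proof}
This is clear if $i=0$ or $j=0$. Otherwise $\Lambda(i,j)$ consists of the
words of $\Lambda(i-1,j)$ with $0$ appended, followed by those of
$\Lambda(i,j-1)$ with $1$ appended. The step between the two parts, from
$0^{i-1}1^{j-1}10$ to $1^{j-1}0^{i-1}01$, agrees with \eqref{eq:T}. Both
claims follow by induction.
\end{proof}

Define the continuous map $\phi:X_0\to\{a,b\}^{\Z}$ by letting
$\phi(x)_t$ be $a$ or $b$ according as $T^tx$ begins with $0$ or $1$.
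Then $\phi\circ T=\sigma\circ\phi$. Each application of $T$ involves
only finitely many coordinates, so for $x\in X_0$, $\ell\ge1$ and all
sufficiently large $m$,
\begin{equation}\label{eq:window}
\text{the $m$-prefixes of $x,Tx,\dots,T^{\ell-1}x$ are consecutive in one list.}
\end{equation}
By Lemma~\ref{lem:tower}, $\phi$ therefore takes values in $\Sigma$, and
$\nu_\alpha=\mu_\alpha\circ\phi^{-1}$ is an invariant probability measure
on $\Sigma$. The lemma also shows that $\phi$ maps $[1^j0^i]\cap X_0$
into $[W(i,j)]$. Consequently
\begin{equation}\label{eq:support}
\nu_\alpha[w]>0\qquad\text{for every }w\in\Lang.
\end{equation}
In particular, $\Lang$ is exactly the set of words that occur in
$\Sigma$.

\section{The subshift}

\subsection{Faithfulness of the coding}

\begin{thm}\label{thm:coding}
The map $\phi:X_0\to\Sigma$ is one-to-one. Hence for every
$\alpha\in(0,1)$ it is an isomorphism from $(X,T,\mu_\alpha)$ to
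$(\Sigma,\sigma,\nu_\alpha)$.
\end{thm}

\begin{proof}
By \eqref{eq:T}, $T$ shortens a nonempty initial run of ones by exactly
one symbol, and $T^{-1}$ does the same to a nonempty initial run of
zeros. If $z$ begins with $0^i1^j10$, then $z$ has $i$ initial zeros and
$Tz$ has $j$ initial ones. So in $\phi(z)$ the run of $a$'s read leftward
from coordinate $0$ has length $i$, and the run of $b$'s read rightward
from coordinate $1$ has length $j$. Thus $\phi(z)$ determines $z$ up to
and including its first $10$.

Suppose that $\phi(x)=\phi(y)$, and write $x=c10x'$ with
$c\in\Lambda(i,j)$. If $t$ words follow $c$ in this list, then
$T^tx=0^i1^j10x'$. Since $T^ty$ has the same coding, for some $y'$ we have
\[
T^ty=0^i1^j10y'=T^t(c10y').
\]
So $y$ also begins with $c$. As $10$ occurs infinitely often in $x$, the
word $c$ can be taken arbitrarily long, and $x=y$. The last assertion
holds because a Borel injection between standard Borel spaces is a Borel
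isomorphism onto a Borel set.
\end{proof}

\subsection{Complexity}

Let $p_n$ be the number of words of length $n$ in $\Lang$.

\begin{thm}\label{thm:complexity}
For $n\ge6$,
\[
\binom{n-3}{3}-n^2\le p_n\le\binom{n+1}{3}+n+1.
\]
In particular, $p_n/n^3\to1/6$.
\end{thm}

\begin{proof}
\emph{Upper bound.} There are $n+1$ words of length $n$ that avoid $ab$.
For any other $w\in\Lang$ of length $n$, take a shortest basic word
containing it. This is some $W(i+1,j+1)$ with $i,j\ge1$, and $w$ crosses
its cut. So $w=uv$, where $u$ is a suffix of $W(i,j+1)$ of length
$r\ge1$ and $v$ is a prefix of $W(i+1,j)$ of length $n-r\ge1$. Each of
$W(i,1),W(i,2),\dots$ is a suffix of the next, so $u$ depends only on $r$
and $i$; and $u=a^r$ whenever $i\ge r$. Given $r$, there are thus at most
$r$ choices for $u$, and likewise at most $n-r$ for $v$. Finally,
$\sum_{r=1}^{n-1}r(n-r)=\binom{n+1}{3}$.

\emph{Lower bound.} Call an occurrence of a word $ba^ib^ja$, with
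$i,j\ge1$, a \emph{valley}. The central valley in \eqref{eq:valley} has
length $i+j+2$, which is the level of that basic word. Every other valley
lies within one half, since both halves begin with $b$ and end with $a$.
By induction, no valley in a basic word is longer than the level, and the
central valley is the unique longest one.

Let $\sqrt{2n}+2\le\ell\le n$, and take any of the $\ell-5$ pairs
$i,j\ge2$ with $i+j+2=\ell$. The halves of $W(i+1,j+1)$ have lengths
$\binom{\ell-1}{i}$ and $\binom{\ell-1}{j}$, both at least
$\binom{\ell-1}{2}\ge n$. So there are $n-\ell+1$ windows of length $n$
that contain the central valley. The word seen in such a window
determines $i$, $j$ and the position of the window, through its longest
valley. All these words are therefore distinct, and
\[
p_n\ge\sum_{\sqrt{2n}+2\le\ell\le n}(\ell-5)(n-\ell+1).
\]
The same sum over $6\le\ell\le n$ equals $\binom{n-3}{3}$, and the terms
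left out add up to at most $n\sum_{1\le r<\sqrt{2n}-3}r\le n^2$.
\end{proof}

\subsection{Directional unique ergodicity}

Write $\freq(w,W)$ for the number of occurrences of $w$ in $W$ divided by
the length of $W$.

\begin{thm}\label{thm:freq}
Let $\alpha\in(0,1)$, and let $(k_n)$ be any sequence of integers with
$k_n/n\to\alpha$. Then for every $w\in\Lang$,
\[
\lim_{n\to\infty}\freq\bigl(w,W(n-k_n,k_n)\bigr)=\nu_\alpha[w].
\]
\end{thm}

\begin{proof}
Call the $r$th word of $\Lambda(i,j)$ \emph{good} if an occurrence of $w$
in $W(i,j)$ starts at the $r$th letter. The frequency $f_n(w)$ in the
statement is the proportion of good words in $\Lambda(n-k_n,k_n)$.
Appending a symbol keeps consecutive words consecutive, so a word with a
good prefix is good. If $c$ has length $m$ and contains $s$ ones, the
proportion of words in $\Lambda(n-k_n,k_n)$ that begin with $c$ is
\[
\binom{n-m}{k_n-s}\Big/\binom{n}{k_n}\longrightarrow
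\alpha^s(1-\alpha)^{m-s}=\mu_\alpha[c],
\]
the usual limit for sampling without replacement (used also in
\cite{HIK}). Hence, for every $m$,
\[
\liminf_{n\to\infty}f_n(w)\ge\mu_\alpha\{x:x_1\dots x_m\text{ is good}\}.
\]
By \eqref{eq:window}, if $\phi(x)\in[w]$ then all sufficiently long
prefixes of $x$ are good. Letting $m\to\infty$ gives
$\liminf_nf_n(w)\ge\nu_\alpha[w]$. Apply this to all the other words
$v\in\Lang$ of the same length as $w$:
\[
\limsup_{n\to\infty}f_n(w)\le1-\sum_{v\ne w}\liminf_{n\to\infty}f_n(v)
\le1-\sum_{v\ne w}\nu_\alpha[v]=\nu_\alpha[w].\qedhere
\]
\end{proof}

\subsection{Topological weak mixing}

Put $e(\theta)=e^{2\pi\sqrt{-1}\,\theta}$. Weyl's theorem \cite{W} says
that $N^{-1}\sum_{t=1}^Ne(g(t))\to0$ for every nonconstant real
polynomial $g$ with irrational leading coefficient. The next lemma is the
Furstenberg--S\'ark\"ozy theorem \cite[Chapter~3]{F}, \cite{S}, with
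Furstenberg's spectral proof.

\begin{lemma}\label{lem:rec}
Let $\nu$ be a $\sigma$-invariant probability measure, and let
$\nu(U)>0$. Let $P\in\Q[t]$ be nonconstant, with $P(\Z)\subset\Z$ and
$P(0)=0$. Then $\nu(U\cap\sigma^{-P(i)}U)>0$ for infinitely many $i\ge1$.
\end{lemma}

\begin{proof}
By the spectral theorem there is a finite positive measure $\rho$ on
$\R/\Z$ with $\nu(U\cap\sigma^{-t}U)=\int e(t\theta)\,d\rho(\theta)$ for
all $t\in\Z$. The constant part of the indicator function of $U$ gives
$\rho\{0\}\ge\nu(U)^2$. Take $Q$ to be so large a factorial that the set
$E$ of rational $\theta\in\R/\Z$ with $Q\theta\ne0$ has
$\rho(E)<\nu(U)^2$. Let $q$ be $Q$ times a common denominator of the
coefficients of $P$. Since $P(0)=0$, every $P(qt)$ is divisible by $Q$.
The averages $N^{-1}\sum_{t=1}^Ne(P(qt)\theta)$ have modulus at most $1$,
equal $1$ when $Q\theta=0$, and tend to $0$ when $\theta$ is irrational.
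By dominated convergence on the irrationals,
\[
\liminf_{N\to\infty}\frac1N\sum_{t=1}^N\nu(U\cap\sigma^{-P(qt)}U)
\ge\rho\{0\}-\rho(E)>0.\qedhere
\]
\end{proof}

Only the first paragraph of the next proof is particular to the Pascal
system. The passage from consecutive return times to weak mixing is a
known general argument (cf.\ \cite{HY,GP}), which we give in full.

\begin{thm}\label{thm:wm}
The subshift $(\Sigma,\sigma)$ is topologically weakly mixing; that is,
$\sigma\times\sigma$ has a dense orbit in $\Sigma\times\Sigma$.
\end{thm}

\begin{proof}
For $w\in\Lang$ let $R(w)=\{t\ge0:[w]\cap\sigma^{-t}[w]\ne\emptyset\}$.
This is the set of distances between starting points of occurrences of
$w$ in words of $\Lang$. Choose $m\ge1$ such that $w$ occurs in $W(m,m)$.
For every $i\ge m$ it occurs in $W(i,m)$, and $W(i,m)W(i,m)\in\Lang$ by
\eqref{eq:square}. Thus
\[
\binom{i+m}{m}\in R(w)\qquad\text{for all }i\ge m.
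\]
On the other hand, by \eqref{eq:support} we may apply Lemma~\ref{lem:rec}
to $\nu_{1/2}$, $U=[w]$ and $P(i)=\binom{i+m}{m}-1$, obtaining
\[
\binom{i+m}{m}-1\in R(w)\qquad\text{for some }i\ge m.
\]
So every $R(w)$ contains two consecutive integers.

Now let $I\subset R(w)$ be a nonempty finite interval of integers. Choose
one word $w'\in\Lang$ that contains, for each $d\in I$, a pair of
occurrences of $w$ at distance $d$. Given two copies of $w'$ at distance
$t$, the first member of this pair in the first copy and the second
member in the second copy are at distance $t+d$. Hence
$R(w')+I\subset R(w)$. Since $R(w')$ contains two consecutive integers,
$R(w)$ contains an interval longer than $I$. It therefore contains
arbitrarily long intervals.

Finally, let $U_1,U_2,V_1,V_2\subset\Sigma$ be nonempty and open. Each
contains a shift of $[u]$ for some $u\in\Lang$. If $w\in\Lang$ contains
these four words, there are integers $s_k,t_k$ with
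$\sigma^{s_k}[w]\subset U_k$ and $\sigma^{t_k}[w]\subset V_k$ for
$k=1,2$. Choose $n\ge1$ such that both numbers $n+s_k-t_k$ lie in $R(w)$.
Then $\sigma^nU_k\cap V_k\ne\emptyset$ for $k=1,2$. So
$\sigma\times\sigma$ is topologically transitive, and by Baire's theorem
it has a dense orbit.
\end{proof}

\section{Return times into cylinders}\label{sec:return}

Nothing above depends on this section. The computation is that of
\cite[\S3]{MP}, and we repeat it only because the normalization used
there needs to be changed. Fix $\omega\in X$ such that
$k_n=\omega_1+\dots+\omega_n$ satisfies $k_n/n\to\alpha\in(0,1)$, and let
$\tau_n$ be the first return time of $T$ to $U_n=[\omega_1\dots\omega_n]$.

\begin{proposition}
Under $\mu_\alpha(\,\cdot\mid U_n)$, the variable
$\tau_n/\binom{n}{k_n}$ converges in law to
$(1-\alpha)^{-L}+\alpha^{-M}-1$, where $(L,M)$ takes the value $(l,m)$
with probability $(1-\alpha)^{l+1}\alpha^{m+1}$ for $l,m\ge0$.
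\end{proposition}

\begin{proof}
Let $c=\omega_1\dots\omega_n$ have $r$ predecessors in its list
$\Lambda(i,j)$. A common prefix does not affect the order of words, so
the point $c0^l1^m10x$ first returns to $U_n$ at $c1^m0^l01x$. In any
list, the words ending in $0^l$ form an initial segment and those ending
in $1^m$ a final segment. So in $\Lambda(i+l,j+m)$ there are
$h(i+l,j)-r-1$ words after $c0^l1^m$ and $h(i,j+m)-h(i,j)+r$ words before
$c1^m0^l$. Adding the step that turns $10$ into $01$ gives
\[
\tau_n=h(i+l,j)+h(i,j+m)-h(i,j)
\]
on $[c0^l1^m10]$, a set of conditional measure
$(1-\alpha)^{l+1}\alpha^{m+1}$. Divide by $h(i,j)=\binom{n}{k_n}$ and let
$n\to\infty$.
\end{proof}

For $\alpha=1/2$, the return time in \cite{MP} is multiplied by
$2^{-n}\sqrt n$ instead. When $k_n-n/2=o(\sqrt n)$ we have
$2^{-n}\sqrt n\binom{n}{k_n}\to\sqrt{2/\pi}$, and the proposition gives
the step function found there, at its points of continuity. For almost
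every $\omega$, however, this factor has upper limit $\sqrt{2/\pi}$ and
lower limit $0$, by the recurrence of simple random walk and the law of
the iterated logarithm.

\section{Questions}

We have shown that each $R(w)$ contains arbitrarily long intervals. Does
it contain every large integer, so that $\Sigma$ is topologically mixing?
Our argument uses the squares \eqref{eq:square}, which depend on the
standard ordering; it would be interesting to adapt it to the arbitrary
orderings treated in \cite{FPS}. It uses only the nonemptiness of the
sets $[w]\cap\sigma^{-t}[w]$ at binomial times $t$, and so it does not
address the question, raised in \cite{MP}, of weak mixing with respect to
$\mu_\alpha$.

\end{document}
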